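# A short proof of Foley's discrete approximation theorem for Kac–Moody groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foley proved that for every complex Kac–Moody group $K$ there is a map $BK(\overline{\mathbb F}_p)\to BK$ that is a mod $q$ homology isomorphism for all primes $q\ne p$. The difficult step is to show that the unipotent radical $V$ of a parabolic subgroup is acyclic away from the characteristic. We replace this step by one observation: the Levi projection exhibits the quotient by $V$ of the opposite building as a retract of that building.

## 1. Introduction

Let $K$ be the minimal complex Kac–Moody group of a generalized Cartan matrix, with its usual topology [Ku, §7.4]. The matrix is arbitrary and need not be symmetrizable. Let $K(-)$ be the corresponding group functor of Tits [T2], and let $(W,S)$ be the Weyl group. Write $\mathbf S$ for the finite poset of subsets $I\subseteq S$ that generate a finite subgroup $W_I$. For a field $F$, the standard parabolic subgroups of $K(F)$ have Levi decompositions $P_I^+=V_I\rtimes L_I$.

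We give a new proof of the main theorem of [Fo].

**Theorem A.** *For every prime $p$ there is a map $BK(\overline{\mathbb F}_p)\to BK$ that induces an isomorphism on $H_*(-;\mathbb F_q)$ for every prime $q\neq p$.*

On the way we prove its two companions from [Fo], also in full generality. In both, $F$ and $\Lambda$ are fields of different characteristics.

**Theorem B.** *The map $\operatorname{hocolim}_{I\in\mathbf S}BL_I\to BK(F)$ induces an isomorphism on $H_*(-;\Lambda)$.*

**Theorem C.** *For every $I\subseteq S$ and every $n>0$, $H_n(V_I;\Lambda)=0$.*

### Previous work

For finite $W$, Theorem A is due to Friedlander and Mislin [FM, Theorem 1.4], following work of Quillen. Aguadé and Ruiz proved Theorem C in rank two over finite fields by explicit computation [AR, Proposition 4.3]. To my knowledge, Foley's is the only proof in general. In later work on Adams operations, Kitchloo avoids the acyclicity of unipotent radicals, noting that it "requires an involved proof" [Ki2, §3].

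Foley lets $V_I$ act on the negative building. This decomposes $BV_I$ over a poset, which must then be shown to be contractible. For this he uses:

- covering and cofinality results for homotopy colimits (§§2.4–2.6);
- a cofinality theorem comparing the Davis poset with the weak order on $W$, proved by induction over intervals (Theorem 3.2);
- an equivariant version of that theorem and a second cofinality result (Corollary 3.4, Proposition 3.5);
- a comparison of four fibrations, ending in the building of $L_I$ (Lemma 3.8).

The numbering is that of the arXiv version of [Fo].

### What is new

All four items are replaced by the formula $r(ux)=\pi(u)x$ of Lemma 1. The resulting proof of Theorem C has no induction, weak order, cofinality argument or homotopy colimit, and it treats all $I$ at once.

The order of deduction C ⇒ B ⇒ A is Foley's. The use of the opposite building goes back to Tits [T1]. Lemma 2 is known (compare [Fo, Lemma 2.3]), and we include its short proof. No result of [Fo] is assumed.

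The last step is also arranged differently from [Fo]. We use the Friedlander–Mislin comparison in its original étale form, so we need nothing about the homology of discrete groups over the Witt vectors or over $\mathbb C$. We also pass from $q$-completions to an actual map only once, after gluing, so no compatible family of integral maps has to be chosen.

## 2. Classical inputs

Fix a field $F$ and put $G=K(F)$. Let $T$ be the standard torus, $\Phi=\Phi^+\sqcup\Phi^-$ the set of real roots, $U_\alpha$ the root groups, and $B^\pm$ the two standard Borel subgroups. For $I\subseteq S$, let $\Phi_I$ be the set of roots of $W_I$. Put

$$
\begin{aligned}
U&=\langle U_\alpha:\alpha\in\Phi^+\rangle, & U_w&=\langle U_\alpha:\alpha\in\Phi^+\cap w\Phi^-\rangle,\\
L_I&=\langle T,\,U_\alpha:\alpha\in\Phi_I\rangle, & N_I&=\langle U_\alpha:\alpha\in\Phi_I\cap\Phi^-\rangle,
\end{aligned}
$$

and $P_I^\pm=B^\pm W_IB^\pm$.

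The first three facts are basic structure theory; see [T2], [Ré], [AB, Chapter 8] and [CR].

**(F1) Birkhoff and Bruhat decompositions.** We have
$$G=\bigsqcup_{w\in W}UwB^-,\qquad U\cap wB^-w^{-1}=U_w,\qquad P_J^-=N_JW_JB^-.$$
Each $U_w$ is the group of $F$-points of a finite-dimensional unipotent algebraic group.

**(F2) Levi decomposition** [Ré, §6.2]. We have $P_I^+=V_I\rtimes L_I$, where $V_I$ is the normal closure in $U$ of the groups $U_\alpha$ with $\alpha\in\Phi^+\setminus\Phi_I$. Theorems A and B need this only for $I\in\mathbf S$.

**(F3) Levi factors of finite type.** There is a diagram $I\mapsto\mathbf L_I$, indexed by $\mathbf S$, of split reductive group schemes over $\mathbb Z$ and standard Levi embeddings. For every field $F$, its diagram of $F$-points is the diagram of subgroups $L_I\subseteq K(F)$.

The next two facts express the contractibility of buildings.

**(F4) Davis** ([Da]; see also [AB, Chapter 12]). Let $X^\pm$ be the geometric realization of the poset of cosets $gP_J^\pm$, with $g\in G$ and $J\in\mathbf S$, ordered by inclusion. Then $X^+$ and $X^-$ are contractible.

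**(F5) Kitchloo** ([Ki1, §3]; see also [BrK]). Give $\mathbf L_I(\mathbb C)$ its Lie group topology. Then
$$\operatorname{hocolim}_{I\in\mathbf S}B\mathbf L_I(\mathbb C)\longrightarrow BK$$
is a weak equivalence. The references use the unitary forms, whose inclusions into the complex groups are homotopy equivalences [Ki2, §2].

The last input concerns only finite-dimensional groups. The cohomology of a pro-space $\{E_i\}$ is $\operatorname{colim}_iH^*(E_i)$, and spaces are regarded as constant pro-spaces. A *$q$-equivalence* is a map inducing an isomorphism on $H^*(-;\mathbb F_q)$. For spaces, this is the same as a mod $q$ homology isomorphism.

Let $k=\overline{\mathbb F}_p$, let $R$ be its ring of Witt vectors, and fix an embedding $R\subset\mathbb C$.

**(F6) Friedlander–Mislin.** Let $H$ be a split reductive group scheme over $\mathbb Z$. The étale homotopy types of its classifying simplicial schemes fit into a chain, functorial in $H$,
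$$BH(k)\longrightarrow (BH_k)_{\text{ét}}\longrightarrow(BH_R)_{\text{ét}}\longleftarrow(BH_{\mathbb C})_{\text{ét}}\longleftarrow BH(\mathbb C).$$
Every arrow is a $q$-equivalence for all $q\ne p$. Here $H(k)$ is discrete and $H(\mathbb C)$ is a Lie group.

This is the comparison underlying [FM, Theorem 1.4]. For the first arrow see [FM, §§1–2]. The middle two are base change for reductive groups, and the last is Artin's comparison theorem; see [FP] and [Fr, Chapter 8]. Functoriality holds at the level of diagrams, because the arrows are induced by morphisms of simplicial schemes or sites that are natural in $H$. In the model of [Fr], the last arrow is itself a natural zigzag, which makes no difference below.

## 3. Proofs of Theorems C and B

A *strict fundamental domain* for a simplicial action is a subcomplex that meets the orbit of every point exactly once.

**Lemma 1.** *Let a group $U$ act on a simplicial complex $X$ with strict fundamental domain $\Sigma$. Let $\pi\colon U\to U$ be a homomorphism with $\pi^2=\pi$ that maps the stabilizer of each point of $\Sigma$ into itself. Put $V=\ker\pi$. Then $V\backslash X$ is a retract of $X$. In particular, it is contractible if $X$ is.*

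*Proof.* Define $r\colon X\to X$ by
$$r(ux)=\pi(u)\,x\qquad(u\in U,\ x\in\Sigma).$$
If $ux=u'x'$, then $x=x'$ and $u^{-1}u'$ fixes $x$. Hence $\pi(u)^{-1}\pi(u')$ fixes $x$, and $r$ is well defined.

On the subcomplex $u\Sigma$, the map $r$ is the action of the element $\pi(u)u^{-1}\in V$. So $r$ is continuous and keeps every point in its $V$-orbit. It is also constant on $V$-orbits, since $\pi(vu)=\pi(u)$ for $v\in V$. Therefore $r$ induces a continuous section of $X\to V\backslash X$. ∎

We apply this to the group $U$ of §2 acting on $X^-$. Let $\Sigma\subseteq X^-$ be the standard apartment, that is, the subcomplex spanned by the vertices $wP_J^-$ with $w\in W$ and $J\in\mathbf S$.

**Lemma 2.** *$\Sigma$ is a strict fundamental domain for $U$, and the stabilizer in $U$ of each point of $\Sigma$ is one of the groups $U_w$.*

*Proof.* Write a vertex of $\Sigma$ as $wP_J^-$, with $w$ the longest element of $wW_J$. Then $w$ makes the simple roots of $J$ negative, so it maps $\Phi_J\cap\Phi^-$ into $\Phi^+\cap w\Phi^-$. Thus $wN_Jw^{-1}\subseteq U_w$, and (F1) gives
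$$wP_J^-\subseteq U_w\,(wW_J)\,B^-.$$

Suppose that $uw'P_J^-=wP_J^-$ with $u\in U$ and $w'\in W$. The display and the disjointness of the Birkhoff decomposition give
$$w'\in wW_J\qquad\text{and}\qquad uw'\in U_w\,w'B^-.$$
The first relation shows that distinct vertices of $\Sigma$ lie in distinct $U$-orbits, since the action preserves the type $J$. The second, with $w'=w$, shows that the stabilizer of $wP_J^-$ is contained in $U_w\cdot(U\cap wB^-w^{-1})=U_w$. Conversely, $U_w$ fixes $wB^-$ and hence $wP_J^-$.

Every simplex of $X^-$ has the form $gP_{J_0}^-\subset\dots\subset gP_{J_m}^-$. Since $g\in UwB^-$ for some $w$, it is a $U$-translate of a simplex of $\Sigma$. If $u\in U$ maps a simplex of $\Sigma$ into $\Sigma$, then it fixes the vertices, and so fixes the simplex pointwise. Hence $\Sigma$ is a strict fundamental domain. Finally, the stabilizer of an interior point of a simplex is that of its least vertex. ∎

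*Proof of Theorem C.* By (F2), the projection $P_I^+\to L_I$ is either the identity or trivial on each positive root group. It therefore restricts to an idempotent endomorphism $\pi$ of $U$, with kernel $V_I$, that maps each $U_w$ into itself. By (F4) and the two lemmas, $V_I\backslash X^-$ is contractible.

Since $V_I$ is normal in $U$, the stabilizer in $V_I$ of any simplex of $X^-$ is conjugate to a group
$$V_I\cap U_w=\ker(\pi\colon U_w\to U_w).$$
These groups are $\Lambda$-acyclic, because $U_w$ is unipotent:

- If $\operatorname{char}F=p>0$, then $U_w$ and all its subgroups are locally finite $p$-groups, and $p$ is invertible in $\Lambda$.
- If $\operatorname{char}F=0$, then $U_w$ is nilpotent and uniquely divisible, and so is the kernel of any endomorphism of it. Such a group has a finite central series whose quotients are $\mathbb Q$-vector spaces. These are $\Lambda$-acyclic because $\operatorname{char}\Lambda>0$.

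As $X^-$ is contractible, there is a spectral sequence [Br, VII.7]
$$E^1_{ij}=\bigoplus_\sigma H_j\big((V_I)_\sigma;\Lambda\big)\ \Longrightarrow\ H_{i+j}(V_I;\Lambda),$$
where $\sigma$ runs over representatives of the $V_I$-orbits of $i$-simplices. Only the row $j=0$ is nonzero, and that row is the cellular chain complex of $V_I\backslash X^-$. Hence
$$H_*(V_I;\Lambda)\cong H_*(V_I\backslash X^-;\Lambda)\cong H_*(\mathrm{pt};\Lambda).\qquad∎$$

*Proof of Theorem B.* By its definition, $X^+=\operatorname{hocolim}_{I\in\mathbf S}G/P_I^+$. So (F4) gives
$$\operatorname{hocolim}_{I\in\mathbf S}BP_I^+\simeq EG\times_GX^+\simeq BG.$$
By Theorem C and the Hochschild–Serre spectral sequence, the projection $P_I^+\to L_I$ is a $\Lambda$-homology isomorphism. Hence so is its section, the inclusion $L_I\subseteq P_I^+$. These inclusions are natural in $I$, and homotopy colimits preserve homology isomorphisms. ∎

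## 4. Proof of Theorem A

Put $Z=BK(k)$ and $Y=BK$.

The space $Y$ is simply connected because $K$ is connected. It has finitely generated homology groups by (F5), since $\mathbf S$ is finite. Hence its homotopy groups are finitely generated.

The groups $\mathbf L_I(k)$ are locally finite, so they are $\mathbb Q$-acyclic. The poset $\mathbf S$ has a least element, so it is contractible. Theorem B with $\Lambda=\mathbb Q$ therefore gives
$$\widetilde H_*(Z;\mathbb Q)=0.\tag{1}$$

**Step 1: gluing.** Apply (F6) to the diagram $I\mapsto\mathbf L_I$ and take homotopy colimits over $\mathbf S$. We work in the usual homotopy theory of pro-spaces [Is], in which
$$\operatorname{Map}(\{E_i\},\{E'_j\})=\operatorname{holim}_j\operatorname{hocolim}_i\operatorname{Map}(E_i,E'_j)$$
and finite homotopy colimits of constant pro-spaces are the ordinary ones.

A map is a $q$-equivalence exactly when all the functors $\operatorname{Map}(-,K(\mathbb F_q,m))$ send it to an equivalence. (Here $K(\mathbb F_q,m)$ is the Eilenberg–Mac Lane space.) So homotopy colimits preserve $q$-equivalences. Adding Theorem B on the left and (F5) on the right, we get a chain of pro-spaces
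$$Z\longleftarrow\operatorname{hocolim}_{\mathbf S}B\mathbf L_I(k)\longrightarrow\cdots\longleftarrow\operatorname{hocolim}_{\mathbf S}B\mathbf L_I(\mathbb C)\longrightarrow Y\tag{2}$$
in which every arrow is a $q$-equivalence for all $q\neq p$.

It remains to turn (2) into a single map. This is Sullivan's standard completion argument, as in the finite-dimensional case.

**Step 2: maps to the completions.** Since $Y$ is simply connected of finite type, its $q$-completion $Y_q^\wedge$ has the following properties [BK, III.6 and VI.5]:

- $\pi_*Y_q^\wedge=\pi_*Y\otimes\mathbb Z_q$.
- $Y_q^\wedge=\operatorname{holim}_nY_n$ for a tower $\{Y_n\}$ in which each space is built from a point by finitely many principal fibrations with fibres $K(\mathbb F_q,m)$. One can take for $Y_n$ the $n$th Postnikov section of the $n$th stage of the Bousfield–Kan tower.
- Both maps $Y\to Y_q^\wedge\to\{Y_n\}$ are $q$-equivalences.

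Let $q\ne p$. By the second property, $\operatorname{Map}(-,\{Y_n\})$ sends every arrow of (2) to an equivalence. So the map $Y\to\{Y_n\}$ can be carried along (2) to a map $Z\to\{Y_n\}$. This is a $q$-equivalence by two-out-of-three. Since $Z$ is an ordinary space, it factors through a map
$$f_q\colon Z\to\operatorname{holim}_nY_n=Y_q^\wedge,$$
which is a $q$-equivalence by the third property. Let $f_p\colon Z\to Y_p^\wedge$ be a constant map.

**Step 3: lifting.** Consider the map $Y\to\prod_qY_q^\wedge$, where the product runs over all primes. On homotopy groups it is the injection $\pi_nY\to\pi_nY\otimes\widehat{\mathbb Z}$. Both spaces are simply connected, so the obstructions to lifting $(f_q)_q\colon Z\to\prod_qY_q^\wedge$ to $Y$ lie in the untwisted groups
$$H^n\big(Z;\ \pi_nY\otimes(\widehat{\mathbb Z}/\mathbb Z)\big),\qquad n\ge2.$$
These vanish by (1), because $\widehat{\mathbb Z}/\mathbb Z$ is a $\mathbb Q$-vector space.

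Let $f\colon Z\to Y$ be a lift. For $q\neq p$, both $f_q$ and $Y\to Y_q^\wedge$ are $q$-equivalences, and hence so is $f$. Thus
$$f\colon BK(\overline{\mathbb F}_p)\to BK$$
induces an isomorphism on $H_*(-;\mathbb F_q)$ for every $q\ne p$. ∎
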